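# Berry–Esseen Bounds Without Variance Conditions, With Application to Chatterjee's Rank Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give conditions under which a function of independent random variables with standard deviation $s$ lies within Kolmogorov distance $C/s$ of a normal law, however slowly $s$ grows. For Chatterjee's rank correlation, this yields a Berry–Esseen bound with an absolute constant which is valid for every joint distribution. It gives the optimal rate $n^{-1/2}$ whenever $Y$ is not a function of $X$, and it gives asymptotic normality even under perfect dependence as soon as $n^2\operatorname{Var}(\xi_n)\to\infty$. For balanced binary $Y$, the bound is attained up to a constant. We also prove that the limiting variance vanishes only under perfect dependence, which answers a question of Kroll. As a second application, we obtain the rate $n^{-1/2}$ for the Azadkia–Chatterjee coefficient without continuity assumptions, and we show that its rescaled variance need not converge.

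## 1 Introduction

Let $S$ be a function of $n$ independent random variables which changes by a bounded amount when one argument is altered. We measure its distance from normality by
$$
d_K(S)=\sup_{z\in\mathbb R}\big|\mathbb P\big(S-\mathbb ES\le z\operatorname{sd}(S)\big)-\Phi(z)\big|,
$$
where $\operatorname{sd}$ denotes the standard deviation. If $S$ is a sum, the Berry–Esseen theorem gives $d_K(S)\le C/\operatorname{sd}(S)$. If $S$ also contains interactions between neighbouring observations, the standard estimates are of order $\sqrt n/\operatorname{Var}(S)$. The two bounds agree when the variance is of order $n$, but the second is void once $\operatorname{Var}(S)=\mathcal O(\sqrt n)$. In the first part of this article, we recover the first bound for a class of statistics with local interactions.

Our motivation is the rank correlation of Chatterjee (2021). Take $n$ independent copies of $(X,Y)\in\mathbb R^2$, where $Y$ is not almost surely constant, and sort them by their $X$-values, breaking ties at random. Let $r_i$ and $l_i$ count the $Y$-values which are at most, respectively at least, the $i$-th one in this order. Then
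$$
\xi_n=1-\frac{n\sum_{i=1}^{n-1}|r_{i+1}-r_i|}{2\sum_{i=1}^n l_i(n-l_i)}
$$
estimates the measure of dependence $\xi$ of Dette, Siburg and Stoimenov (2013). Kroll (2024, Theorem 4.1) proved that $\sqrt n(\xi_n-\mathbb E\xi_n)\rightsquigarrow\mathcal N(0,\sigma^2)$ for every joint distribution. That theorem provides no rate. It also leaves open whether $\sigma=0$ forces $Y$ to be a function of $X$, a question raised there, and it does not describe the fluctuations when $\sigma=0$.

Our main result improves on it in all three respects. With $b=\mathbb P(Y_1<Y_2\le Y_3)$, which is $1/6$ for continuous $Y$, we prove
$$
d_K(\xi_n)\le\frac{C}{n\,b\operatorname{sd}(\xi_n)}\qquad\text{and}\qquad \sigma\ge\frac{b(1-\xi)}{50}
$$
for every distribution, with an absolute constant $C$.

The closest other results are as follows. For continuous distribution functions, Lin and Han (2022) prove asymptotic normality and non-degeneracy, both for $\xi_n$ and for the multivariate coefficient of Azadkia and Chatterjee (2021). They list the perfectly dependent case as open. Chhaibi et al. (2026) give a martingale approach, Gao, Han and Li (2026) compute the multivariate limiting variance for continuous densities, and Dette and Han (2026) compare these variances with the efficiency bound. Auddy, Deb and Nandy (2024) obtain a Wasserstein bound for an approximation of $\xi_n$. Liu, Shao and Xu (2026) obtain the rate $n^{-1/2}$, in the stronger form of moderate deviations, for independent $X$ and $Y$ without ties. We know of no earlier Kolmogorov bound of optimal order under dependence.

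Section 2 fixes notation. Section 3 states the general bounds and Section 4 their applications. The proofs follow by topic: general bounds (Section 5), neighbour graph statistics (Section 6), Chatterjee's rank correlation (Section 7) and the Azadkia–Chatterjee coefficient (Section 8).

## 2 Preliminaries

### 2.1 Basic Concepts and Notation

The positive constants $c$ and $C$ may change from line to line. They are absolute, except that they may depend on the parameter $M$ of Section 3, on the order of a moment, and on the dimension $d$ where nearest neighbours are concerned.

Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, and let $Z'$ be an independent copy. For a function $\phi$ of $(Z,Z')$, let $\phi^j$ be the result of interchanging $Z_j$ and $Z_j'$, and put $\Delta_j\phi=\phi-\phi^j$. This interchange preserves expectations. The operators $\mathbb E_j$ and $\mathbb E_j'$ integrate out $Z_j$ and $Z_j'$, respectively, and $\langle\phi,\varphi\rangle=\mathbb E[\phi\varphi]$. For a function $W$ of $Z$, the Efron–Stein inequality states that
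$$
\operatorname{Var}(W)\le\mathcal E(W):=\frac12\sum_j\mathbb E(\Delta_jW)^2\le\sum_j\mathbb E(W-W_j)^2
$$
whenever $W_j$ does not depend on $Z_j$.

We also use a concentration inequality of McDiarmid and Reed (2006). Suppose that $f\ge0$ is a function of $Z$, and that there are functions $f_j$ not depending on $Z_j$ with $0\le f-f_j\le3$ and $\sum_j(f-f_j)\le3f$. Then
$$
\mathbb P(|f-\mathbb Ef|\ge t)\le2\exp\{-ct^2/(\mathbb Ef+t)\},\qquad t>0.\tag{2.1}
$$

### 2.2 Resampling Operators

Define
$$
L_j=\sum_{k\ne j}(I-\mathbb E_k),\qquad P_{j,t}=\prod_{k\ne j}\big(tI+(1-t)\mathbb E_k\big)=t^{L_j},\qquad K_j=\int_0^1P_{j,t}\,\mathrm dt=(I+L_j)^{-1}.
$$
Thus $P_{j,t}$ redraws each $Z_k$, $k\ne j$, with probability $1-t$. Both $P_{j,t}$ and $K_j$ are self-adjoint, preserve positivity, and contract every $L_p$-norm. If $\phi$ depends only on $(Z,Z_j')$, then $\langle\phi,L_j\phi\rangle=\frac12\sum_{k\ne j}\mathbb E(\Delta_k\phi)^2$.

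For square-integrable functions $f,g$ of $Z$,
$$
\operatorname{Cov}(f,g)=\frac12\sum_j\langle\Delta_jf,K_j\Delta_jg\rangle.\tag{2.2}
$$
This is a form of the covariance identity of Chatterjee (2008). To check it, take Hoeffding components $f_J$ and $g_{J'}$. The $j$-th summand vanishes unless $j\in J=J'$, in which case it equals $2\mathbb E[f_Jg_J]/|J|$.

## 3 Normal Approximation of Local Statistics

For a function $S$ of $Z$, write $u_j=\Delta_jS$. In our applications, $u_j$ depends on a few observations near $Z_j$ and $Z_j'$. The larger the empty region around these two points, the more easily $u_j$ is changed by resampling another observation. The weight $R_j$ below measures this effect.

**Definition 1.** We call $S$ *$M$-local* if there are functions $R_j\ge1$ of $(Z,Z_j')$ such that, almost surely and for all $j$:

- (a) $|u_j|\le M$.
- (b) $\sum_{k\ne j}\mathbb E_k'\mathbf 1_{jk}\le R_j$, where $\mathbf 1_{jk}=\mathbf 1\{\Delta_ku_j\ne0\text{ or }\Delta_kR_j\ne0\}$.
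- (c) $P_{j,1/2}\mathbf 1\{R_j>r\}\le Me^{-r/M}$ for all $r>0$.

Rank statistics are only approximately local, so we allow for a perturbation.

**Theorem 3.1.** *If $S$ is $M$-local, then*
$$
\frac16\sum_j\mathbb E\frac{u_j^2}{R_j}\le\operatorname{Var}(S)\le C\sum_j\mathbb E\frac{u_j^2}{R_j}.\tag{3.1}
$$
*Moreover, every square-integrable function $W$ of $Z$ satisfies, with $\eta=\mathcal E(W-S)^{1/2}$,*
$$
d_K(W)\le\frac{C(1+\eta)}{\operatorname{sd}(W)}.\tag{3.2}
$$

The lower bound in (3.1) is a weighted relative of the reverse Poincaré inequality of Schulte and Trapp (2024). Because the weights capture the exact order of the variance, no logarithmic factor appears in (3.2). For bounds of the same type for inhomogeneous Markov chains, see Dolgopyat and Hafouta (2023).

Nearest neighbour graphs with ties can have unbounded degrees. For them we use a bound of the standard type; compare Chatterjee (2008), Lachièze-Rey and Peccati (2017) and Shao and Zhang (2025).

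**Theorem 3.2.** *Let $w_j=\sum_{k\ne j}\mathbb E_k'|\Delta_ku_j|$, and suppose that $\sum_j(\mathbb Eu_j^6+\mathbb Ew_j^3)\le Mn$. With $W$ and $\eta$ as above,*
$$
d_K(W)\le\frac{C(1+\eta)(\sqrt n+\eta)}{\operatorname{Var}(W)}.
$$

## 4 Applications

Throughout, $(X_i,Y_i)$ are independent copies of $(X,Y)$, and the law $\mu$ of $Y$ is not a point mass. Let $F$ be its distribution function, and set
$$
G(t)=\mathbb P(Y\ge t),\qquad G_x(t)=\mathbb P(Y\ge t\mid X=x),\qquad c_x(s,t)=G_x(s\vee t)\{1-G_x(s\wedge t)\},
$$
$$
\alpha(t)=\mathbb Ec_X(t,t),\qquad a=\int\alpha\,\mathrm d\mu,\qquad b=\int G(1-G)\,\mathrm d\mu .
$$
Then $0\le a\le b\le1/4$, $b>0$ and $\xi=1-a/b$. We have $a=0$ if and only if $Y$ is almost surely a measurable function of $X$ (Chatterjee, 2021; Azadkia and Chatterjee, 2021). Norms and inner products of the kernels $c_x$ are taken in $L_2(\mu\otimes\mu)$. If all $Y_i$ coincide, the sample coefficients are set to $1$.

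### 4.1 Chatterjee's Rank Correlation

**Theorem 4.1.** *There is an absolute constant $C$ such that, for every distribution of $(X,Y)$ and every $n\ge2$,*
$$
d_K(\xi_n)\le\frac{C}{n\,b\operatorname{sd}(\xi_n)}\qquad\text{and}\qquad d_K(\xi_n)\le\frac{C}{\sqrt{na^3}}.
$$

The second bound gives the rate $n^{-1/2}$ uniformly over all distributions with $b(1-\xi)$ bounded below. The first also applies when $\xi=1$. Both allow the distribution to vary with $n$.

To describe the limiting variance, let
$$
\beta(y)=\mathbb P(y<Y_1\le Y_2)+\mathbb P(Y_1<y\le Y_2)+\mathbb P(Y_1<Y_2\le y),
$$
$$
\chi(x,y)=\int\big(\mathbf 1\{y\ge t\}-G_x(t)\big)^2\,\mathrm d\mu(t),\qquad \psi(x,y)=\chi(x,y)+\alpha(y)-(1-\xi)\beta(y).
$$

**Theorem 4.2.** *It holds that*
$$
n\operatorname{Var}(\xi_n)\to\sigma^2=\frac{\mathbb E\|c_X\|^2+\operatorname{Var}\psi(X,Y)}{b^2},\qquad \sigma\ge\frac{b(1-\xi)}{50}.
$$
*In particular, $\sigma=0$ if and only if $Y$ is almost surely a measurable function of $X$.*

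Together, these two theorems contain Theorem 4.1 of Kroll (2024). The order in $1-\xi$ is optimal. Indeed, if $Y$ is uniform on $[0,1]$ and $X=\lceil lY\rceil$ for some $l\in\mathbb N$, then $1-\xi=1/l$, $\psi(X,Y)$ is constant and $\|c_X\|^2=1/(90l^2)$. Hence $\sigma^2=\frac25(1-\xi)^2$.

Centring at $\xi$ is impossible in general (Kroll, 2024, Theorem 4.5). Under an integrated form of the variation condition in Theorem 4.4 of that paper, it does not affect the rate.

**Corollary 4.1.** *If $\xi<1$ and the total variation of $x\mapsto G_x(t)$ is $\mu$-integrable in $t$, then*
$$
\sup_z\big|\mathbb P\big(\sqrt n(\xi_n-\xi)\le\sigma z\big)-\Phi(z)\big|=\mathcal O(n^{-1/2}).
$$

The first bound in Theorem 4.1 is attained on an entire class of distributions.

**Theorem 4.3.** *There are absolute constants $c$ and $n_0$ with the following property. If $\mathbb P(Y=0)=\mathbb P(Y=1)=1/2$, then, whatever the joint distribution,*
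$$
d_K(\xi_n)\ge c\min\Big\{1,\frac1{n\operatorname{sd}(\xi_n)}\Big\},\qquad n\ge n_0.
$$
*For each $0<\tau<1$, there is such a distribution with $Y=f(X)$ and $\operatorname{Var}(\xi_n)\asymp n^{\tau-2}$, and hence $d_K(\xi_n)\asymp n^{-\tau/2}$.*

In this class, $\xi_n$ is therefore asymptotically normal if and only if $n^2\operatorname{Var}(\xi_n)\to\infty$. For other marginal laws, we prove only that this condition is sufficient.

### 4.2 The Azadkia–Chatterjee Coefficient

Now let $X\in\mathbb R^d$. Let $N(i)$ be the index of the Euclidean nearest neighbour of $X_i$, with ties broken independently and uniformly. With $r_i$ and $l_i$ now referring to $Y_i$, the unconditional coefficient of Azadkia and Chatterjee (2021) can be written as
$$
T_n=1-\frac{n\sum_i(r_i-r_{N(i)})_+}{\sum_il_i(n-l_i)}.
$$
Kroll (2024) leaves its asymptotic normality for general distributions open.

**Theorem 4.4.** *For every distribution on $\mathbb R^d\times\mathbb R$, with constants depending only on $d$,*
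$$
d_K(T_n)\le\frac{C}{ba^3\sqrt n},\qquad \liminf_{n\to\infty}n\operatorname{Var}(T_n)\ge\frac{ca^3}{b^2}.
$$
*If $X$ is tie-free, meaning that $\|X_1-X_2\|\ne\|X_1-X_3\|$ almost surely, then also $d_K(T_n)\le C/\{nb^2\operatorname{sd}(T_n)\}$.*

Here the exact standard deviation cannot be replaced by a limit.

**Theorem 4.5.** *Let $Y$ be uniform on $[0,1]$ and independent of $X$. There is an atomless law for $X$ on $[0,1]$ such that*
$$
\liminf_{n\to\infty}n\operatorname{Var}(T_n)=\frac25,\qquad\limsup_{n\to\infty}n\operatorname{Var}(T_n)\ge\frac{16}{15}.
$$

By Theorem 4.4, $\sqrt n(T_n-\mathbb ET_n)$ then has no weak limit. Proposition 1.2(i) in the arXiv version of Lin and Han (2022) asserts that $n\operatorname{Var}(T_n)$ converges for every continuous distribution function. That assertion thus needs a further assumption, such as the continuous density used by Gao, Han and Li (2026).

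## 5 Proofs for Local Statistics

We begin with Stein's method. The monotonicity argument in the first half of the next proof follows Shao and Zhang (2019, 2025). Write
$$
\Gamma_1(W)=\frac12\sum_j\mathbb E_j'\big[\Delta_jW\,K_j\Delta_jW\big],\qquad \Gamma_2(W)=\frac12\sum_j\mathbb E_j'\big[\Delta_jW\,K_j|\Delta_jW|\big].
$$
By (2.2), $\mathbb E\Gamma_1(W)=\operatorname{Var}(W)$. Interchanging $Z_j$ and $Z_j'$ changes the sign of $\Delta_jW\,K_j|\Delta_jW|$, so $\mathbb E\Gamma_2(W)=0$.

**Lemma 5.1.** *With $\Lambda^2=\operatorname{Var}\Gamma_1(S)+\operatorname{Var}\Gamma_2(S)+\sum_j\big\|K_j|u_j|\big\|_2^2$, it holds that*
$$
\operatorname{Var}(W)\,d_K(W)\le C\{(1+\eta)\Lambda+\eta^2\}.
$$

*Proof.* Suppose first that $W$ is standardised. Let $f$ be the bounded solution of $f'(w)-wf(w)=\mathbf 1\{w\le z\}-\Phi(z)$. Then $|f'|\le1$, and $wf(w)$ is increasing and bounded by $1$ in absolute value (Chen, Goldstein and Shao, 2011, Lemma 2.3).

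Hence $g(w)=wf(w)-\mathbf 1\{w\le z\}$ is increasing, $|g|\le2$, and $|f'(v)-f'(w)|\le|g(v)-g(w)|$. It follows that
$$
|\Delta_jf(W)-f'(W)\Delta_jW|\le\Delta_jg(W)\,\Delta_jW.
$$
By (2.2) and the sign change noted above,
$$
\big|\mathbb E[Wf(W)]-\mathbb E[f'(W)\Gamma_1(W)]\big|\le\frac12\sum_j\mathbb E\big[\Delta_jg(W)\,\Delta_jW\,K_j|\Delta_jW|\big]=2\mathbb E[g(W)\Gamma_2(W)].
$$
After rescaling, we obtain for general $W$
$$
\operatorname{Var}(W)\,d_K(W)\le\mathbb E|\Gamma_1(W)-\mathbb E\Gamma_1(W)|+4\mathbb E|\Gamma_2(W)|.
$$
Finally, put $y_j=|\Delta_j(W-S)|$. Since $K_j$ is self-adjoint and preserves positivity, we have for $i=1,2$
$$
\mathbb E|\Gamma_i(W)-\Gamma_i(S)|\le\sum_j\big\langle y_j,K_j|u_j|\big\rangle+\frac12\sum_j\langle y_j,K_jy_j\rangle\le\sqrt2\,\eta\Lambda+\eta^2.\qquad\square
$$

To bound $\Lambda$, let either $v_j=u_j$ for all $j$ or $v_j=|u_j|$ for all $j$. Put $\phi_j=K_jv_j$ and $\Gamma=\frac12\sum_j\mathbb E_j'[u_j\phi_j]$. The product rule for differences gives $2|\Delta_k\Gamma|\le \mathrm I_k+\mathrm{II}_k+\mathrm{III}_k$, where
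$$
\mathrm I_k=\big|\Delta_k\mathbb E_k'[u_k\phi_k]\big|,\qquad \mathrm{II}_k=\sum_{j\ne k}\mathbb E_j'|\phi_j\Delta_ku_j|,\qquad \mathrm{III}_k=\sum_{j\ne k}\mathbb E_j'|u_j^k\Delta_k\phi_j|.\tag{5.1}
$$
For $j\ne k$, we have $\Delta_k\phi_j=\int_0^1t\prod_{l\ne j,k}(tI+(1-t)\mathbb E_l)\,\Delta_kv_j\,\mathrm dt$. On non-negative functions, this integral operator is dominated by both $K_j$ and $K_k$. Since $|\Delta_kv_j|\le|\Delta_ku_j|=|\Delta_ju_k|$, we get
$$
\sum_{j\ne k}\mathbb E_j'|\Delta_k\phi_j|\le K_kw_k,\qquad \sum_{k\ne j}\mathbb E_k'|\Delta_k\phi_j|\le K_jw_j.\tag{5.2}
$$

The next lemma is the key to Theorem 3.1. It says that a function can concentrate on $\{R_j>r\}$ only through Hoeffding components whose order is at least proportional to $r$.

**Lemma 5.2.** *Under condition (c), every square-integrable function $\phi$ of $(Z,Z')$ satisfies*
$$
\mathbb E[R_j^p\phi^2]\le C\langle\phi,K_j^{-p}\phi\rangle\quad(p=1,2,3),\qquad \langle\phi,K_j\phi\rangle\le C\,\mathbb E[\phi^2/R_j].
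$$

*Proof.* Write $P=P_{j,1/2}=2^{-L_j}$ and $A=\{R_j>r\}$. We have $(P(\mathbf 1_A\varphi))^2\le P\mathbf 1_A\cdot P\varphi^2$. Hence the operator $\varphi\mapsto P(\mathbf 1_A\varphi)$ has squared norm at most $Me^{-r/M}$, and so does its adjoint $\varphi\mapsto\mathbf 1_AP\varphi$.

Let $\phi_r$ be the projection of $\phi$ onto the eigenspaces of $L_j$ with eigenvalue larger than $r/(4M)$. Then $\phi-\phi_r=P\varphi$ for some $\varphi$ with $\|\varphi\|_2^2\le e^{r/(2M)}\|\phi\|_2^2$. Therefore,
$$
\mathbb E[\mathbf 1_A\phi^2]\le2Me^{-r/(2M)}\|\phi\|_2^2+2\|\phi_r\|_2^2.
$$
Integrating against $pr^{p-1}\,\mathrm dr$ bounds $\mathbb E[R_j^p\phi^2]$ by $C\|\phi\|_2^2+2(4M)^p\langle\phi,L_j^p\phi\rangle$. This proves the first claim. The second follows from
$$
\langle\phi,K_j\phi\rangle^2\le\mathbb E[\phi^2/R_j]\,\mathbb E[R_j(K_j\phi)^2]\le C\,\mathbb E[\phi^2/R_j]\,\langle\phi,K_j\phi\rangle.\qquad\square
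$$

*Proof of Theorem 3.1.* Put $q_j=\mathbb E[u_j^2/R_j]$. The upper bound in (3.1) follows from (2.2) and Lemma 5.2. For the lower bound, let $y=u_j/R_j$. The indicator $\mathbf 1_{jk}$ is invariant under interchanging $Z_k$ and $Z_k'$, so condition (b) gives
$$
\sum_{k\ne j}\mathbb E(\Delta_ky)^2\le4\sum_{k\ne j}\mathbb E[\mathbf 1_{jk}y^2]\le4q_j.
$$
Thus $\langle y,K_j^{-1}y\rangle\le3q_j$, and $q_j^2=\langle u_j,y\rangle^2\le3q_j\langle u_j,K_ju_j\rangle$. Together with (2.2), this proves (3.1).

We next show that $\Lambda^2\le C\sum_jq_j$. By Lemma 5.2,
$$
\|\phi_j\|_2^2\le\mathbb E[R_j\phi_j^2]\le C\langle v_j,K_jv_j\rangle\le Cq_j.\tag{5.3}
$$
It remains to bound $\operatorname{Var}(\Gamma)$. Write $\|\phi\|_{(k)}^2=\langle\phi,K_k\phi\rangle$, so that $\operatorname{Var}(\Gamma)=\frac12\sum_k\|\Delta_k\Gamma\|_{(k)}^2$. Since $|\phi|\le\varphi$ implies $\|\phi\|_{(k)}\le\|\varphi\|_{(k)}$, we may treat the terms in (5.1) separately.

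*First term.* By (a) and (5.3), $\|\mathrm I_k\|_{(k)}^2\le4M^2\|\phi_k\|_2^2\le Cq_k$.

*Second term.* We have $|\Delta_ku_j|\le2M\mathbf 1_{kj}\mathbf 1_{jk}$. The Cauchy–Schwarz inequality and (b) give $\mathrm{II}_k^2\le4M^2R_k\sum_{j\ne k}\mathbb E_j'[\mathbf 1_{jk}\phi_j^2]$. By Lemma 5.2, (b) and (5.3),
$$
\sum_k\|\mathrm{II}_k\|_{(k)}^2\le C\sum_k\mathbb E\frac{\mathrm{II}_k^2}{R_k}\le C\sum_j\mathbb E[R_j\phi_j^2]\le C\sum_jq_j.
$$

*Third term.* By (a) and (5.2), $\|\mathrm{III}_k\|_{(k)}^2\le M^2N$, where $N=\langle w_k,\varphi\rangle$ and $\varphi=K_k^3w_k\ge0$. Use $|\Delta_ju_k|\le\mathbf 1_{kj}(|u_k|+|u_k^j|)$ and interchange $Z_j$ and $Z_j'$ in the second summand. This gives
$$
N\le\sum_{j\ne k}\mathbb E\big[\mathbf 1_{kj}|u_k|(\varphi+\varphi^j)\big].
$$
Since $\varphi+\varphi^j=2\varphi-\Delta_j\varphi$, the Cauchy–Schwarz inequality and (b) yield
$$
N^2\le q_k\Big(8\,\mathbb E[R_k^3\varphi^2]+2\sum_{j\ne k}\mathbb E[R_k^2(\Delta_j\varphi)^2]\Big).\tag{5.4}
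$$
Let $\varphi=\sum_J\varphi_J$ be the Hoeffding decomposition in the variables $Z_l$, $l\ne k$. Then $\Delta_j\varphi=\sum_{J\ni j}(\varphi_J-\varphi_J^j)$. All of these terms are orthogonal, and $\varphi_J$ and $\varphi_J^j$ are eigenfunctions of $L_k$ with eigenvalues $|J|$ and $|J|-1$. Therefore,
$$
\sum_{j\ne k}\|K_k^{-1}\Delta_j\varphi\|_2^2\le2\sum_J(1+|J|)^3\|\varphi_J\|_2^2=2\langle\varphi,K_k^{-3}\varphi\rangle=2N.
$$
By Lemma 5.2 with $p=3$ and $p=2$, the bracket in (5.4) is at most $CN$. Hence $N\le Cq_k$.

We have shown that $\Lambda\le C\operatorname{sd}(S)\le C(\operatorname{sd}(W)+\eta)$. If $\eta\le\operatorname{sd}(W)$, Lemma 5.1 gives (3.2). Otherwise (3.2) is trivial. $\square$

*Proof of Theorem 3.2.* For a measure $\lambda$ of total mass $|\lambda|$, Hölder's inequality gives $(\int|x|\,\mathrm d\lambda)^2\le|\lambda|^3+\int x^4\,\mathrm d\lambda$. Apply this to (5.1) with the weights $|\Delta_ku_j|$ and $|\Delta_k\phi_j|$. Using (5.2), and interchanging $Z_k$ and $Z_k'$ in the last term, we find
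$$
\sum_k\mathbb E\,\mathrm{II}_k^2\le\sum_j\mathbb E[w_j^3+\phi_j^4w_j],\qquad \sum_k\mathbb E\,\mathrm{III}_k^2\le\sum_j\mathbb E[(K_jw_j)^3+u_j^4K_jw_j].
$$
Moreover, $\mathbb E\,\mathrm I_k^2\le4\mathbb Eu_k^4$. Since $x^4w\le x^6+w^3$ for $w\ge0$ and $K_j$ is a contraction, the Efron–Stein inequality gives $\Lambda^2\le Cn$. Now apply Lemma 5.1. $\square$

## 6 Proofs for Neighbour Graph Statistics

We treat $\xi_n$ and $T_n$ together, as statistics of a directed graph. We assume $n\ge4$, since smaller $n$ only affect the constants.

For $\xi_n$, replace $X$ by its randomised probability integral transform. This realises the random tie-breaking and preserves the conditional law of $Y$. We may thus take $X$ uniform on $[0,1]$ and $Z_i=(X_i,Y_i)$. There is an edge $i\to l$ if $X_l$ is the right neighbour of $X_i$. Put $\kappa(y,y',t)=\frac12\mathbf 1\{y\wedge y'<t\le y\vee y'\}$ and $D_j=1$.

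For $T_n$, let $Z_i=(X_i,Y_i,(U_{il})_l)$ with independent uniform variables $U_{il}$. The index $i$ sorts all $l\ne i$ lexicographically by their *keys* $(\|X_l-X_i\|,U_{il})$. Let $\mathcal N_r(i)$ consist of $i$ and the first $r$ indices in this order. The edges are $i\to N(i)$. Put $\kappa(y,y',t)=\mathbf 1\{y'<t\le y\}$ and $D_j=\#\{i:j\in\mathcal N_3(i)\}$.

Following Stone (1977), partition $\mathbb R^d\setminus\{0\}$ into $\gamma=\gamma(d)$ cones of angular diameter less than $\pi/3$. If $x,x'$ lie in the same cone and $\|x\|\le\|x'\|$, then $\|x-x'\|<\|x'\|$. Each cone with apex $X_j$ therefore contributes at most three indices to $D_j$. Given the data, the number of $i\ne j$ with $X_i=X_j$ and $j\in\mathcal N_3(i)$ is binomial with mean at most $3$. Hence all moments of $D_j$ are bounded, even conditionally on the data. By the same argument, the conditional expected in-degree of any vertex is at most $\gamma+1$.

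For both graphs, replacing $Z_j$ alters at most $C(D_j+D_j^j)$ terms in a sum over edges.

### 6.1 Linearisation

Let $\mu_n$ be the empirical measure of the $Y_i$, let $G_n(t)=\mu_n[t,\infty)$, and set
$$
\alpha_n(t)=\frac1n\sum_{i\to l}\kappa(Y_i,Y_l,t),\qquad A=n\int\alpha_n\,\mathrm d\mu_n,\qquad B=n\int G_n(1-G_n)\,\mathrm d\mu_n.
$$
Then $Q=A/B$, with $0/0=0$, equals $1-\xi_n$ or $1-T_n$, and $A=QB$ always holds. Also, $n^2B$ is the number of triples $(i,k,l)$ with $Y_i<Y_k\le Y_l$.

For $\xi_n$, we have $\alpha_n\le G_n\wedge(1-G_n)$, and so $Q\le2$. For $T_n$, we have $\alpha_n(t)\le G_n(t)\wedge n^{-1}\sum_lD_l\mathbf 1\{Y_l<t\}$, and Minkowski's inequality, applied conditionally on the data, gives $\|Q\|_p\le C$. In both cases, $\bar\alpha=\mathbb E\alpha_n\le CG(1-G)$. Define
$$
m=nb,\qquad\theta=\frac1b\int\bar\alpha\,\mathrm d\mu\le C,\qquad h(y,y')=\int\kappa(y,y',t)\,\mathrm d\mu(t),\qquad g_n=\bar\alpha-\theta\beta,
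$$
$$
W=mQ,\qquad S=\sum_{i\to l}h(Y_i,Y_l)+\sum_ig_n(Y_i).
$$
The next lemma is a quantitative version, allowing for ties, of the Hájek representation of Lin and Han (2022).

**Lemma 6.1.** *Let $m\ge1$. Then $\mathcal E(W-S)\le C$ for $\xi_n$, and $\mathcal E(W-S)\le C/b^2$ for $T_n$.*

*Proof.* We first compare $S$ with $H=A-\theta B$. Let $\omega$ be the supremum of $|\mu_n-\mu|$ over intervals. By the Dvoretzky–Kiefer–Wolfowitz inequality, $\|\omega\|_p\le Cn^{-1/2}$.

Up to a constant, $A-\sum_{i\to l}h(Y_i,Y_l)-\sum_i\bar\alpha(Y_i)$ equals $n\int(\alpha_n-\bar\alpha)\,\mathrm d(\mu_n-\mu)$. Its $j$-th difference is
$$
n\int\Delta_j\alpha_n\,\mathrm d(\mu_n-\mu)+(\alpha_n^j-\bar\alpha)(Y_j)-(\alpha_n-\bar\alpha)(Y_j')+(\Delta_j\alpha_n)(Y_j').
$$
The first and last terms are bounded by $C(D_j+D_j^j)(\omega+1/n)$. In each middle term, the function is independent of its argument, and $\operatorname{Var}\alpha_n(t)\le C/n$ by the Efron–Stein inequality. The whole expression therefore has $L_2$-norm at most $Cn^{-1/2}$.

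The kernel $\mathbf 1\{y_1<y_2\le y_3\}$ is the indicator of an interval in each argument. Telescoping over the three arguments gives $|\Delta_jB-\beta(Y_j)+\beta(Y_j')|\le C(\omega+\omega^j)$. Hence $\mathcal E(H-S)\le C$.

It remains to bound $\mathcal E(W-H)$. We use the identities
$$
\Delta_j(W-H)=(m-B)\Delta_jQ-(Q^j-\theta)\Delta_jB,\tag{6.1}
$$
$$
B\Delta_jQ=\Delta_jA-Q^j\Delta_jB,\qquad m(Q-\theta)=A-\theta m+Q(m-B).\tag{6.2}
$$
Deleting the triples which contain $j$ shows that $B$ satisfies the assumptions of (2.1). In particular, $|\Delta_jB|\le3$. Since $|\mathbb EB-m|\le C$, we also get $\mathbb P(B<m/2)\le Ce^{-cm}$.

*The case of $T_n$.* The estimates above give $\|A-\theta m\|_2+\|B-m\|_p\le C\sqrt n$ and $\|\Delta_jA\|_p\le C$. By (6.2), the second term in (6.1) has $L_2$-norm at most $C\sqrt n/m$. So does the first term on the event $\{B\ge m/2\}$. On the complement, its norm is at most $Cme^{-cm}\le C\sqrt n/m$. Squaring and summing gives $\mathcal E(W-H)\le C/b^2$.

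*The case of $\xi_n$.* Here $A$ also satisfies the assumptions of (2.1). Indeed, $2n\alpha_n(t)$ counts the changes in the sequence $\mathbf 1\{Y_i\ge t\}$, read in the order of the $X_i$. Deleting observation $j$ lowers this count by a non-negative amount which is at most the contribution of the edges at $j$. It also removes the term $\alpha_n(Y_j)$ from $A=\sum_i\alpha_n(Y_i)$. So, keeping the normalisation fixed, the decrements of $A$ lie in $[0,3]$ and sum to at most $3A$.

For $f\in\{A,B\}$, each decrement is also at most $f\le2B$, and thus
$$
\sum_j(\Delta_jf)_+^2\le C\min(B,B^2).\tag{6.3}
$$
Furthermore, $\mathbb EA=\sum_j\mathbb E\alpha_n^j(Y_j)+\mathcal O(1)=\theta m+\mathcal O(1)$. By (2.1), the variable $\zeta=1+|A-\theta m|+|B-m|$ therefore satisfies $\|\zeta\|_4^2\le Cm$. Also $\zeta^j\le7\zeta$. From (6.1) and (6.2),
$$
|\Delta_j(W-H)|\le C\,\Omega_j\big(|\Delta_jA|+|\Delta_jB|\big),\qquad \Omega_j=(\zeta\vee\zeta^j)\Big(\frac1m+\frac1{B\vee B^j}\Big),
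$$
where both sides are read as $0$ if $B=B^j=0$. Since $\Omega_j^j=\Omega_j$, we have $\mathbb E[\Omega_j^2(\Delta_jf)^2]=2\mathbb E[\Omega_j^2(\Delta_jf)_+^2]$. Now (6.3) gives
$$
\mathcal E(W-H)\le C\,\mathbb E\Big[\zeta^2\Big(\frac B{m^2}+\frac1{1+B}\Big)\Big]\le C,
$$
because $\|B\|_2\le Cm$ and $\|(1+B)^{-1}\|_2\le C/m$. $\square$

### 6.2 Locality

We now verify the assumptions of Section 3. In the local case, $R_j$ is essentially $n$ times the mass of an empty region.

**Lemma 6.2.** *The statistic $S$ is $C$-local for $\xi_n$, and also for $T_n$ if $X$ is tie-free.*

*Proof.* Condition (a) holds because the degrees, $h$ and $g_n$ are bounded. Fix $j$ and consider the configuration $\{X_i:i\ne j\}$.

For $\xi_n$, let $J$ index the left and right neighbours of $X_j$ and $X_j'$ in this configuration. Let $O$ be the union of the gaps containing these two points, and put $R_j=4+n\mathbb P^X(O)$.

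For $T_n$, take $x\in\{X_j,X_j'\}$ and a cone with apex $x$. Let $y$ be the point of the configuration in this cone which is closest to $x$, and let $y'$ be the nearest neighbour of $y$ in the configuration. Consider the sector of the cone within distance $\|y-x\|$ of $x$, and the ball around $y$ of radius $\|y-y'\|$. If the cone contains no point, consider the whole cone instead. Let $O$ be the union of all these sets, let $J$ index all the points $y$ and $y'$, and put $R_j=4\gamma+n\mathbb P^X(O)$. When $x$ is inserted, its nearest neighbour is one of the points $y$, and only these points can redirect their edges to $x$.

In both cases, $u_j$ and $R_j$ are determined by $Z_j$, $Z_j'$ and the observations indexed by $J$. Almost surely, replacing $Z_k$ by $Z_k'$ leaves all of these unchanged unless $k\in J$ or $X_k'\in O$. This proves (b).

For (c), condition on the set of redrawn indices. Its size $\nu$ is at least $n/8$ outside an event of probability $Ce^{-cn}$, which is harmless because $R_j\le C+n$. A sector, or one side of a gap, can have mass larger than $r/n$ only if all redrawn points miss a fixed set of mass $r/n$. This has probability at most $e^{-\nu r/n}$.

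Given $y$ and its index, the other redrawn points are independent, with law $\mathbb P^X$ conditioned to avoid the sector. The part of the ball outside the sector therefore has mass larger than $r/n$ with probability at most $e^{-(\nu-1)r/n}$. A union bound gives (c). $\square$

**Lemma 6.3.** *For $T_n$ and any law of $X$, it holds that $\sum_j(\mathbb Eu_j^6+\mathbb Ew_j^3)\le Cn$.*

*Proof.* The bound for $u_j$ follows from $|u_j|\le C(D_j+D_j^j)$.

Let $\Pi_{jk}=\#\{i:j,k\in\mathcal N_2(i)\}$. The operator $\Delta_j\Delta_k$ annihilates $h(Y_i,Y_{N(i)})+g_n(Y_i)$ unless $j,k\in\mathcal N_2(i)$ in one of the four samples involved. Hence $w_j\le C(\lambda_j+\lambda_j^j)$, where $\lambda_j=\sum_{k\ne j}(\Pi_{jk}+\mathbb E_k'\Pi_{jk}^k)$. If $i\ne k$ and $j\in\mathcal N_2(i)$ in the sample $Z^k$, then $j\in\mathcal N_3(i)$ in $Z$. Therefore,
$$
\lambda_j\le2D_j+\sum_{i:\,j\in\mathcal N_3(i)}\pi_i+\pi_j^*,
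$$
where
$$
\pi_i=\sum_{k\ne i}\mathbb P\big(k\in\mathcal N_2(i)\text{ in }Z^k\mid Z\big),\qquad \pi_j^*=\sum_{k\ne j}\mathbb P\big(j\in\mathcal N_2(k)\text{ in }Z^k\mid Z\big).
$$
By Hölder's inequality, the cubes of the middle terms sum over $j$ to at most $\sum_jD_j^5+4\sum_i\pi_i^6$. It thus suffices to bound $\mathbb E\pi_i^6$ and $\mathbb E(\pi_j^*)^3$.

The variable $\pi_i$ is at most the conditional mean of the number of $k$ whose new key $(\|X_k'-X_i\|,U_{ik})$ precedes the third smallest old key. Given $X_i$, the old keys are i.i.d., and the new keys are i.i.d. with the same atomless law. We may map this law monotonically to the uniform one. The number in question exceeds $r\le n$ only if fewer than three old keys, or more than $r$ new keys, lie below $r/(10n)$. This has probability at most $Ce^{-cr}$.

For $\pi_j^*$, suppose that $j\in\mathcal N_2(k)$ in $Z^k$. If $X_k'$ lies in a cone with apex $X_j$, it must be strictly closer to $X_j$ than the third closest point of $Z$ in that cone, if there is one. The mass of this region exceeds $r/n$ only if a fixed sector of mass at least $r/n$ contains at most two points. This again has probability at most $Ce^{-cr}$.

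Finally, let $p=\mathbb P^X\{X_j\}$, and let $\nu$ be the multiplicity of $X_j$ in the sample. The case $X_k'=X_j$ contributes at most $4np/\nu$ to $\pi_j^*$. Given $X_j$, the variable $\nu-1$ is binomial with parameters $n-1$ and $p$. For $p>0$, the conditional mean of $1/\{\nu(\nu+1)(\nu+2)\}$ is thus at most $(np)^{-3}$, and so $\mathbb E(np/\nu)^3\le6$. $\square$

### 6.3 A Lower Bound for the Variance

The first-order terms of $S$ may cancel, but its second-order terms cannot. We bound the latter from below without any regularity of $x\mapsto G_x$.

**Lemma 6.4.** *For both graphs, $\operatorname{Var}(S)\ge cna^3$.*

*Proof.* Assume $a>0$. Given the $X_i$ and the graph, the $Y_i$ are independent. For both kernels, the second-order Hoeffding component of $h(Y_i,Y_l)$ is
$$
h_2(Z_i,Z_l)=-\int\big(\mathbf 1\{Y_i\ge t\}-G_{X_i}(t)\big)\big(\mathbf 1\{Y_l\ge t\}-G_{X_l}(t)\big)\,\mathrm d\mu(t).
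$$
Its conditional variance is $\langle c_{X_i},c_{X_l}\rangle$. It is symmetric, so opposite edges do not cancel. Hence
$$
\operatorname{Var}(S)\ge\mathbb E\sum_{i\to l}\langle c_{X_i},c_{X_l}\rangle.\tag{6.4}
$$
We claim that every bounded $f\ge0$ satisfies
$$
\mathbb E\sum_{i\to l}f(X_i)f(X_l)\ge cn\{\mathbb Ef(X)\}^2.\tag{6.5}
$$
For $\xi_n$, the left-hand side equals $n(n-1)\iint_{x<x'}f(x)f(x')(1-x'+x)^{n-2}\,\mathrm dx\,\mathrm dx'$. Divide $[0,1]$ into $n$ equal cells and keep only pairs in the same cell. The last factor is then at least $1/e$, and the Cauchy–Schwarz inequality gives (6.5).

For $T_n$, assume $p=\mathbb Ef(X)>0$ and let $\tilde X_i$ be i.i.d. with law $f\,\mathrm d\mathbb P^X/p$. Let $p_{il}$ be the conditional probability that a new point with law $\mathbb P^X$ has a smaller key than $\tilde X_l$, as seen from $\tilde X_i$. The left-hand side of (6.5) equals $n(n-1)p^2\,\mathbb E(1-p_{12})^{n-2}$.

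Take $\nu=2(\gamma+1)n$ points $\tilde X_i$. Then $\sum_i\min_{l\ne i}p_{il}$ is the conditional expected in-degree of the new point, so its mean is at most $\gamma+1$. By symmetry and Markov's inequality, $\min_{l\ne1}p_{1l}\le1/n$ with probability at least $1/2$. A union bound gives $\mathbb P(p_{12}\le1/n)\ge1/(2\nu)$, and (6.5) follows.

Apply (6.5) to $f(x)=c_x(s,t)$ and integrate. By (6.4), $\operatorname{Var}(S)\ge cn\|\bar c\|^2$, where $\bar c=\mathbb Ec_X$. The definition of $c_x$ gives $\bar c(s,t)\ge\alpha(s)-|G(s)-G(t)|$. Partition $\mathbb R$ into the level sets $I$ of $\lfloor2G/a\rfloor$, of which there are at most $2/a+1\le9/(4a)$. Then
$$
\|\bar c\|^2\ge\sum_I\mu(I)\int_I\Big(\alpha-\frac a2\Big)_+^2\mathrm d\mu\ge\sum_I\Big\{\int_I\Big(\alpha-\frac a2\Big)_+\mathrm d\mu\Big\}^2\ge\frac{4a}9\Big(\frac a2\Big)^2=\frac{a^3}9.\qquad\square
$$

## 7 Proofs for Chatterjee's Rank Correlation

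*Proof of Theorem 4.1.* Both bounds are trivial if $nb<1$. Otherwise, Theorem 3.1 and Lemmas 6.1 and 6.2 give $d_K(\xi_n)=d_K(W)\le C/\operatorname{sd}(W)$, where $\operatorname{sd}(W)=nb\operatorname{sd}(\xi_n)$. By Lemmas 6.1 and 6.4, $\operatorname{sd}(W)\ge c\sqrt{na^3}-C$. Since $d_K\le1$, the second bound follows. $\square$

For the limiting variance, we split $S$ into two orthogonal sums and a remainder. For the lower bound, we show that if the first-order sum has small variance, then the conditional laws are concentrated enough to make the second-order sum large.

*Proof of Theorem 4.2.* Let
$$
\delta(x,x')=\int|G_x-G_{x'}|\,\mathrm d\mu,\qquad \varepsilon_n=\frac1n+\frac1n\mathbb E\sum_{i\to l}\delta(X_i,X_l).
$$
The second term of $\varepsilon_n$ equals $(n-1)\int_0^1(1-s)^{n-2}\int_0^{1-s}\delta(x,x+s)\,\mathrm dx\,\mathrm ds$. Translations are continuous in $L_1$, so $\varepsilon_n\to0$.

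Since $h(y,y')=\frac12\int(\mathbf 1\{y\ge t\}-\mathbf 1\{y'\ge t\})^2\,\mathrm d\mu(t)$, centring both indicators gives
$$
h(Y_i,Y_l)=\tfrac12\chi(Z_i)+\tfrac12\chi(Z_l)+h_2(Z_i,Z_l)+h_3(Z_i,Z_l),\qquad|h_3(Z_i,Z_l)|\le2\delta(X_i,X_l).
$$
By the triangle inequality for $\delta$, deleting observation $j$ changes $\sum_{i\to l}h_3$ by at most $C$ times the sum of $\delta$ over the edges at $j$. The Efron–Stein inequality thus gives $\operatorname{Var}(\sum_{i\to l}h_3)\le Cn\varepsilon_n$.

Conditioning on the $X_i$ shows that $\int|\bar\alpha-\alpha|\,\mathrm d\mu\le C\varepsilon_n$. Hence $|\theta-(1-\xi)|\le C\varepsilon_n/b$. Since $\int\beta\,\mathrm d\mu=3b$, the bounded function $g_n-\alpha+(1-\xi)\beta$ has squared $L_2(\mu)$-norm at most $C\varepsilon_n$.

Up to a term of variance at most $Cn\varepsilon_n$, the statistic $S$ therefore equals $\sum_{i\to l}h_2(Z_i,Z_l)+\sum_i\psi(Z_i)$. All of these summands are uncorrelated, and $|\langle c_x,c_{x'}\rangle-\|c_x\|^2|\le2\delta(x,x')$. With Lemma 6.1, we obtain for $nb\ge1$
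$$
|\sqrt n\operatorname{sd}(\xi_n)-\sigma|\le C\sqrt{\varepsilon_n}/b.\tag{7.1}
$$
This proves the convergence. If $a=0$, then $\|c_X\|$ and $\psi(X,Y)$ vanish almost surely, so $\sigma=0$.

Now let $\vartheta=1-\xi>0$. If $\operatorname{sd}(\psi)>a/8$, then $\sigma\ge a/2$. Otherwise, we use $\psi\ge\chi-3\vartheta$ and $\mathbb E\psi=-a$ to get
$$
\mathbb E(\chi-3\vartheta)_+\le\mathbb E(\psi-\mathbb E\psi)_+\le a/16.
$$
Put $V=F(Y)$ and substitute $t=F^{-1}(v)$, which turns $\mu$ into Lebesgue measure on $(0,1)$ and $\{Y\ge t\}$ into $\{V\ge v\}$. Let $m_x$ be a conditional median of $V$, and let $q_x(v)=\operatorname{Var}(\mathbf 1\{V\ge v\}\mid X=x)$.

Between $m_X$ and $V$, the integrand defining $\chi$ is at least $1/4$. Thus $\chi\ge|V-m_X|/4$, and
$$
\mathbb E\int_{|v-m_X|>12\vartheta}q_X(v)\,\mathrm dv\le\mathbb E\big(|V-m_X|-12\vartheta\big)_+\le\frac a4.
$$
The expected integral of $q_X$ over the remaining window, which has length at most $24\vartheta$, is therefore at least $3a/4$. In the new variables, $c_x(v,v')\ge q_x(v)q_x(v')$, so $\|c_x\|\ge\int q_x^2\,\mathrm dv$. Hence
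$$
b\sigma\ge\mathbb E\|c_X\|\ge\frac{(3a/4)^2}{24\vartheta}=\frac{3ab}{128}\ge\frac{ab}{50}.\qquad\square
$$

*Proof of Corollary 4.1.* The variation condition gives $\varepsilon_n=\mathcal O(1/n)$. Thus $\theta=1-\xi+\mathcal O(1/n)$, and (7.1) gives $\sqrt n\operatorname{sd}(\xi_n)=\sigma+\mathcal O(n^{-1/2})$. By (6.2),
$$
m(Q-\theta)=(A-\theta m)+\theta(m-B)+(Q-\theta)(m-B).
$$
The proof of Lemma 6.1 shows that each term on the right has bounded expectation. Hence $\mathbb E\xi_n=\xi+\mathcal O(1/n)$. Since $\sigma>0$, the claim follows from Theorem 4.1. $\square$

The lower bound comes from a lattice structure, which survives in samples with nearly equal numbers of zeros and ones.

*Proof of Theorem 4.3.* Let $D$ be the number of ones minus the number of zeros, and let $\rho\le n$ be the number of changes in the sorted sequence of $Y$-values. Put $V=n(1-\xi_n)/2$ and $s=\operatorname{sd}(V)$. For $|D|<n$, we have $V=\rho/(1-D^2/n^2)$. For fixed $0<\varepsilon\le1/2$ and large $n$, the event $\{|D|\le\varepsilon\sqrt n\}$ has probability at least $\varepsilon/2$, and on it
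$$
\rho D^2/n^2\le V-\rho\le2\varepsilon^2\rho/n.\tag{7.2}
$$
We compare the law of $V$ with $\mathcal N(\mathbb EV,s^2)$ on short intervals.

Suppose first that $s<s_0$, where $s_0\le1/40$ is chosen below. Outside an event of probability $16s_0^2$, we have $|V-\mathbb EV|<1/4$. By (7.2), $\rho$ then equals a deterministic integer $l\ge1$ whenever $|D|\le\sqrt n/2$.

For large $n$, the events $\{|D|\le0.1\sqrt n\}$ and $\{0.4\sqrt n\le|D|\le0.5\sqrt n\}$ each have probability at least $0.07$. Off the exceptional event, the values of $V$ on them differ by at least $0.14\,l/n$. Thus $s\ge c_1l/n$ for an absolute $c_1\in(0,1)$. The interval $[l,l+2\varepsilon^2l/n]$ has probability at least $\varepsilon/2-16s_0^2$, whereas its normal probability is at most $\varepsilon^2/c_1$. Choosing $\varepsilon=c_1/4$ and $16s_0^2\le\varepsilon/8$ gives $d_K(V)\ge c$.

Now suppose that $s\ge s_0$. By (7.2) and Chebyshev's inequality, with probability at least $\varepsilon/4$ the variable $V$ lies within $2s/\sqrt\varepsilon$ of its mean and in an interval $[l,l+2\varepsilon^2]$ with $l\in\mathbb Z$. One such interval therefore has probability at least $c\varepsilon^{3/2}/s$. Its normal probability is at most $\varepsilon^2/s$. A small absolute choice of $\varepsilon$ gives $d_K(V)\ge c/s$.

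For the example, let $\mathbb P(X=2l-1)=\mathbb P(X=2l)$ be proportional to $l^{-1/\tau}$, $l\in\mathbb N$, and let $Y$ be the parity of $X$. Here $\beta(0)=1/4$, $\beta(1)=1/2$, $\bar\alpha(0)=0$ and $\theta=4\bar\alpha(1)$. Thus $g_n(0)=g_n(1)$, and $S=\rho/4$ up to a constant.

Deleting an observation changes $\rho$ by at most $2$, and only if its $X$-value occurs once. The expected number of such observations is $\mathcal O(n^\tau)$, so $\operatorname{Var}(S)=\mathcal O(n^\tau)$.

Conversely, $X_j\in[n^\tau,2n^\tau]$ has probability of order $n^{\tau-1}$, and the atoms $X_j$ and $X_j\pm1$ then have masses of order $1/n$. With conditional probability bounded below, three things then hold together:

- The other observations miss $X_j$ and hit both $X_j\pm1$.
- $X_j'$ and both of its neighbours take the value $1$.
- These two neighbours are within $\mathcal O(1/n)$ of each other on the uniform scale.

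On this event, $u_j=1/2$ and $R_j=\mathcal O(1)$. By (3.1), $\operatorname{Var}(S)\asymp n^\tau$, and Lemma 6.1 transfers this to $W=n(1-\xi_n)/8$. $\square$

## 8 Proofs for the Azadkia–Chatterjee Coefficient

*Proof of Theorem 4.4.* The bounds on $d_K$ are trivial if $nb<1$. Otherwise, Lemmas 6.1 and 6.4 give $\eta\le C/b$ and
$$
nb\operatorname{sd}(T_n)=\operatorname{sd}(W)\ge c\sqrt{na^3}-C/b.
$$
This proves the variance bound. For the first bound on $d_K$, we may assume that $b\sqrt{na^3}$ exceeds a large constant, since the claim is trivial otherwise. Then $\operatorname{Var}(W)\ge cna^3$ and $\eta\le C\sqrt n$, and we apply Theorem 3.2 with Lemma 6.3. In the tie-free case, we apply Theorem 3.1 with Lemma 6.2. $\square$

The variance of $T_n$ reflects the geometry of the law of $X$ on sets of mass about $1/n$. We use Baire's theorem to find a law whose geometry keeps changing from scale to scale.

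*Proof of Theorem 4.5.* Here $b=1/6$ and, up to a constant, $S=\sum_i(Y_i-Y_{N(i)})_++\sum_iY_i(1-Y_i)$. Let $d_i$ be the in-degree of $i$. Given the graph, the mean of $S$ is constant. Its first-order Hoeffding components are the centred versions of $(d_i-1)(1-Y_i)^2/2$, which have variance $(d_i-1)^2/45$. Each $h_2(Z_i,Z_l)$ has variance $1/90$. By Lemma 6.1, uniformly in the law of $X$,
$$
v_n:=n\operatorname{Var}(T_n)=\frac25+\frac25\mathbb P\big(N(N(1))=1\big)+\frac45\mathbb E(d_1-1)^2+\mathcal O(n^{-1/2}).\tag{8.1}
$$
For absolutely continuous laws, compare Shi, Drton and Han (2024).

The atomless laws on $[0,1]$ form a $G_\delta$ subset of the compact space of all laws with the weak topology, and hence a Baire space. Each $v_n$ is continuous on this space, because the graph is locally constant outside the null set of tied configurations.

Let $U$ be uniform on $[0,1]$. Given a non-empty open set of atomless laws, we can choose a finitely valued $X_0\in[0,1)$, independent of $U$, and $\varepsilon>0$ such that the set contains the laws of $X_0+\varepsilon U$ and of $X_0+\varepsilon e^{-LU}$ for all $L>0$. We take $\varepsilon$ smaller than half the minimal distance between the values of $X_0$.

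Under the first law, the spacings within each cluster are exchangeable. Hence $\mathbb P(N(N(1))=1)\to2/3$, and both $\mathbb P(d_1=0)$ and $\mathbb P(d_1=2)$ tend to $1/4$. By (8.1), $v_n\to16/15$.

Under the second law, fix $n$ and let $L\to\infty$. With probability tending to $1$, consecutive offsets within each cluster have ratio larger than $2$. All but a bounded number of points then have their left neighbour as nearest neighbour. By (8.1), $v_n$ is arbitrarily close to $2/5$ if first $n$ and then $L$ is large.

For every $k\in\mathbb N$, the sets $\bigcup_{n\ge k}\{v_n>16/15-1/k\}$ and $\bigcup_{n\ge k}\{v_n<2/5+1/k\}$ are therefore open and dense. Any law in the intersection of all of them has the required properties, since $\liminf v_n\ge2/5$ by (8.1). $\square$
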